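# Beyond the Monotonicity Rate for Multispecies Flows with Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conger, Hoffmann, Mazumdar and Ratliff proved that a $\lambda$-monotone $n$-species flow with $\lambda>0$ approaches its steady state at rate $\lambda$ in the Wasserstein-2 metric. For systems with linear or porous medium diffusion and Lipschitz coupling, we determine exactly when their estimate holds with a larger rate. For every $\lambda\ge0$, it does if and only if the rate $\lambda$ is exceeded both by small translations of the steady state and by measures with large second moment. At $\lambda=0$ this gives global exponential convergence to a unique steady state, or Nash equilibrium, without strong monotonicity. For games, this convergence persists under small perturbations that destroy monotonicity.

## 1 Introduction

Many models in biology, economics and machine learning consist of $n$ populations $\rho_i\in\mathcal P_2(\mathbb R^{d_i})$, each transported by a velocity that depends on all of them:
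$$\partial_t\rho_i+\operatorname{div}(\rho_i\,v_i[\rho])=0,\qquad i=1,\dots,n. \tag{1.1}$$
Let $d=\sum_id_i$ and $W(\rho,\eta)^2=\sum_i\mathscr W_2(\rho_i,\eta_i)^2$. Conger, Hoffmann, Mazumdar and Ratliff [13] call $v$ *$\lambda$-monotone* if, for optimal plans $\gamma_i$ between $\rho_i$ and $\eta_i$,
$$-\sum_i\int\langle v_i[\rho](x_i)-v_i[\eta](y_i),\,x_i-y_i\rangle\,d\gamma_i\ \ge\ \lambda W(\rho,\eta)^2. \tag{1.2}$$
For $\lambda>0$, their main result [13, Theorem 3.2] provides a unique steady state $\mu$ and the estimate
$$W(\rho(t),\mu)\le e^{-\kappa t}\,W(\rho(0),\mu) \tag{1.3}$$
with $\kappa=\lambda$. For general velocities the rate is sharp, as $v=-\lambda x$ shows. However, the simulations in [13, Section 5.3] indicate that diffusion can produce exponential convergence when $\lambda=0$. The authors leave degenerately monotone and non-monotone systems for future work.

We study velocities made of a force $u$ and the linear or nonlinear diffusion used in [13]:
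$$v_i[\rho]=-u_i[\rho]-\sigma_i\frac{\nabla\rho_i^{m_i}}{\rho_i},\qquad \sigma_i>0,\quad m_i\ge1 . \tag{1.4}$$
Diffusion never improves the constant in (1.2) (Lemma 3.2), but it often improves the rate in (1.3). Two numbers decide whether it does. We identify $\rho$ with the product measure on $\mathbb R^d$, set $M(\rho)=\int|x|^2d\rho$, and write $\tau_h\rho$ for the translate of $\rho$ by $h\in\mathbb R^d$.

**Definition 1.1 (Translation Rate and Rate at Infinity).** For a steady state $\mu$, let
$$\kappa_0=\liminf_{h\to0}\frac1{|h|^2}\int\langle u[\tau_h\mu](x+h)-u[\mu](x),h\rangle\,d\mu,\qquad 
\kappa_\infty=\liminf_{M(\rho)\to\infty}\frac1{M(\rho)}\int\langle u[\rho](x),x\rangle\,d\rho .$$

**Theorem 1.2 (Convergence, informal).** *Let $v$ be of the form (1.4) and $\lambda$-monotone, with $\lambda\ge0$. Then (1.3) holds for all solutions with some $\kappa>\lambda$ if and only if $\kappa_0>\lambda$ and $\kappa_\infty>\lambda$.*

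The precise statement is Theorem 3.1. If the diffusion is linear and $u$ is lifted from a vector field $\mathsf u$ on $\mathbb R^d$, the criterion reduces to
$$\liminf_{|x|\to\infty}\frac{\langle\mathsf u(x),x\rangle}{|x|^2}>\lambda. \tag{1.5}$$

### 1.1 Contributions

**Monotone flows.** For $\lambda>0$ we characterize the systems for which the rate of [13] is optimal. For $\lambda=0$ we replace strong monotonicity by a condition that is necessary and sufficient for (1.3) with $\kappa>0$. The coupling may be strong and nonlinear in $\rho$, the diffusion may be weak and degenerate, and the rate does not depend on the initial condition. Existence of solutions and of the steady state is proved as well.

**Non-monotone games.** In Theorem 4.2 we extend exponential convergence to a unique Nash equilibrium to games with small negative $\lambda$.

**Limitations.** A force that is not a gradient in its own variable is treated only when it has linear growth and the diffusion of that species is linear. We have no closed formula for the gain in the rate, and we do not characterize estimates with a prefactor larger than one.

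### 1.2 Related Literature

**Monotone evolutions.** Cavagnari, Savaré and Sodini [12] study dissipative vector fields on Wasserstein space. Conger, Hoffmann and Savaré [14] construct dissipative flows in metric spaces and prove contraction at the rate given by the dissipativity parameter. At $\lambda=0$, Boţ, Domínguez Corella and Lê [9] obtain polynomial decay of the velocity under cocoercivity or Tikhonov regularization.

**Game theory.** For cooperative games with linear diffusion, Lacker [17] proves subsequential convergence under convexity and exponential convergence under strong convexity. Cai, Mitra, Wang and Wibisono [10] treat strongly convex-concave zero-sum games and ask about weaker convexity. Without convexity, local convergence results are proved in [22, 24], and global convergence can fail [21].

**Diffusive PDEs.** Carrillo, McCann and Villani [11] showed that diffusion compensates for degenerate convexity in single-species gradient flows. The work closest to ours is by Bolley, Gentil and Guillin [6, 7]. They introduced the comparison of $W^2$ with its dissipation, diffusion included, which is our strategy too. They give sufficient conditions for one species with linear diffusion, such as strong monotonicity outside a ball. Applying an $L^1$ Poincaré inequality to the optimal map is an idea we take from Cordero-Erausquin [15]. Lemma 3.6 adapts arguments of Bakry, Barthe, Cattiaux and Guillin [3], and of Ledoux [18] following Milman [20].

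### 1.3 Structure

Section 2 fixes notation, and Section 3 states and proves the main theorem. Section 4 treats games, and Section 5 gives examples. Appendix A constructs solutions.

## 2 Preliminaries

Let $W_1(\rho,\eta)=\sum_i\mathscr W_1(\rho_i,\eta_i)$. For a random vector $X=(X_1,\dots,X_n)$, we write $X\sim\rho$ if each $X_i$ has law $\rho_i$. We then put $u[X]=u[\rho]$ and $\|X\|^2=\mathbb E|X|^2$. A pair $(X,Y)$ is *optimal* if each $(X_i,Y_i)$ is an optimal coupling. Constants $c,C>0$ may change from line to line.

Let $U_1(r)=r\log r$ and $U_m(r)=r^m/(m-1)$ for $m>1$. The internal energy $\mathcal U(\rho)=\sum_i\sigma_i\int U_{m_i}(\rho_i)$ is displacement convex [19], and $\mathcal U\ge-C(1+\sqrt M)$.

The domain $\mathcal A$ consists of those $\rho$ with $M(\rho)<\infty$, $\mathcal U(\rho)<\infty$, $\rho_i^{m_i}\in W^{1,1}_{loc}$ and $v_i[\rho]\in L^2(\rho_i)$. When $u_i[\rho]=\nabla V_i[\rho]$, we also require $V_i[\rho]\in L^1(\rho_i)$.

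**Definition 2.1 (Solutions and Steady States).** A *solution* is a $W$-continuous curve on $[0,\infty)$ that lies in $\mathcal A$ for a.e. $t$, satisfies $\|v[\rho(t)]\|_{L^2(\rho(t))}\in L^1_{loc}(0,\infty)$, and solves (1.1) in distributions. A *steady state* is a $\mu\in\mathcal A$ with $\operatorname{div}(\mu_iv_i[\mu])=0$ for all $i$.

We use three facts from [2].

- **(F1)** Along a solution, $\frac{d}{dt}\frac12W(\rho(t),\eta)^2=\mathbb E\langle v[Y](Y),Y-X\rangle$ for a.e. $t$, where $X\sim\eta$ and $Y\sim\rho(t)$ form an optimal pair. For two moving curves the two contributions add [2, Section 8.4].
- **(F2)** Optimal displacements are $L^2$ limits of gradients of test functions [2, Section 8.5]. Hence $\mathbb E\langle v_i[\mu](X_i),Y_i-X_i\rangle=0$ if $\mu$ is a steady state, $X\sim\mu$, and $(X,Y)$ is optimal.
- **(F3)** Let $V\in C^1$ be semiconvex. At a point $\nu$ of its domain, the energy $\int V d\nu+\sigma\int U_m(\nu)$ has finite slope if and only if $\nu^m\in W^{1,1}_{loc}$ and $\nabla V+\sigma\nabla\nu^m/\nu\in L^2(\nu)$. This field is then its minimal subgradient [2, Theorem 10.4.13].

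**Definition 2.2 (Dissipation).** For a steady state $\mu$ and $\rho\in\mathcal A$, take an optimal pair $X\sim\mu$, $Y\sim\rho$, and set
$$\mathcal D(\rho)=-\mathbb E\langle v[\rho](Y),Y-X\rangle,\qquad\kappa_*=\inf_{\rho\in\mathcal A\setminus\{\mu\}}\frac{\mathcal D(\rho)}{W(\rho,\mu)^2}.$$

**Definition 2.3 (Nash Equilibrium).** The system is a *coupled gradient flow* for $F_i=E_i+\sigma_i\int U_{m_i}(\rho_i)$ if each $u_i[\rho]$ is a gradient and
$$\tfrac{d}{ds}E_i[X+sZ]=\mathbb E\langle u_i[X+sZ](X_i+sZ_i),Z_i\rangle$$
whenever $X,Z$ have all moments and $Z_j=0$ for $j\ne i$. A *Nash equilibrium* is a $\mu$ such that each $\mu_i$ minimizes $F_i[\cdot,\mu_{-i}]$. Strategies are measures with all moments.

For $\theta\in BV_{loc}$ we write $D\theta=\nabla\theta\,dx+D^s\theta$. If $\phi$ is $C^1$ and Lipschitz, then $\phi(\theta)$ has absolutely continuous derivative $\nabla\phi(\theta)\nabla\theta$, and its singular part is at most $\operatorname{Lip}(\phi)|D^s\theta|$ [1, Theorem 3.96].

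Finally, let $\psi(r)=\sqrt{1+r^2}-1$. This function is convex, 1-Lipschitz and comparable to $\min(r,r^2)$. For every $\varepsilon>0$,
$$\min(1,r)\,s\le\varepsilon\psi(r)+C_\varepsilon\psi(s)\qquad(r,s\ge0). \tag{2.1}$$

## 3 Main Results

The following two assumptions hold throughout.

**Assumption 1 (Lipschitz Coupling).** Each $u_i[\rho]$ is $C^1$. There are $L,p\ge0$ such that, for all $x,\rho,\eta$,
$$|\nabla u[\rho](x)|\le L(1+|x|)^p,\qquad|u[\rho](x)-u[\eta](x)|\le L\,W_1(\rho,\eta).$$

**Assumption 2 (Types of Species).** Each species has one of two types:

- **(P)** $u_i[\rho]=\nabla V_i[\rho]$ for all $\rho$, normalized by $V_i[\rho](0)=0$;
- **(L)** $m_i=1$, and $u_i[\rho]$ has at most linear growth.

Every coupled gradient flow satisfies Assumption 2.

**Theorem 3.1 (Main Result).** *Let $v$ be given by (1.4) and satisfy (1.2) on $\mathcal A$, with $\lambda\ge0$.*

*(a) If $\kappa_\infty>0$, there is a steady state.*

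*(b) For any steady state $\mu$, the estimate (1.3) holds for all solutions if and only if $\kappa\le\kappa_*$.*

*(c) We have $\lambda\le\kappa_*\le\min(\kappa_0,\kappa_\infty)$, and*
$$\kappa_*>\lambda\iff\min(\kappa_0,\kappa_\infty)>\lambda .$$
*In this case $\mu$ is the only steady state.*

*(d) If in addition the system is a coupled gradient flow, then $\mu$ is its unique Nash equilibrium.*

The proof is in Section 3.4. It splits the displacement from $\mu$ to $\rho$ into its mean and a fluctuation. The condition on $\kappa_0$ controls the mean, diffusion controls moderate fluctuations, and the condition on $\kappa_\infty$ controls long displacements.

### 3.1 Monotonicity of the Force

Put $A(X)=u[X](X)-\lambda X$. The next lemma adapts the passage from optimal to arbitrary plans in [12] and [13, Theorem 1.2].

**Lemma 3.2 (Diffusion Does Not Change $\lambda$).** *Let $\lambda\in\mathbb R$. Then (1.2) holds on $\mathcal A$ if and only if every field $u_i[\eta]-\lambda\,\mathrm{id}$ is monotone and*
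$$\mathbb E\langle A(X)-A(Y),X-Y\rangle\ge0\qquad\text{for all }X,Y\in L^2. \tag{3.1}$$
*In this case, for $\rho,\eta\in\mathcal A$ and an optimal pair $X\sim\eta$, $Y\sim\rho$,*
$$-\mathbb E\langle v[\rho](Y),Y-X\rangle\ge\mathbb E\langle u[\rho](Y),Y-X\rangle+\mathcal U(\rho)-\mathcal U(\eta). \tag{3.2}$$

*Proof.* Assume (1.2). Let $(X,Z)$ take finitely many values, and set $X^s=X+sZ$ and $\phi(s)=\mathbb E\langle A(X^s),Z\rangle$. For all but finitely many $s$, each $Z_i$ is a function of $X_i^s$. For such $s$ we can write $Z_i=\nabla\varphi_i(X_i^s)$, with $\varphi_i\in C_c^\infty$ affine near each atom.

Add an independent noise $\varepsilon N$, where the density of $N_i$ is the square of a test function. For small $\varepsilon$ and $|t-s|$, the map $\mathrm{id}+(t-s)\nabla\varphi_i$ is optimal from the law of $X_i^s+\varepsilon N_i$ to that of $X_i^t+\varepsilon N_i$. It translates each bump rigidly, so the diffusion terms in (1.2) cancel. Letting $\varepsilon\to0$ gives $(t-s)(\phi(t)-\phi(s))\ge0$. Since $\phi$ is continuous, it is nondecreasing. This proves (3.1) for finitely valued vectors, and by continuity for bounded ones.

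Next take $X=Y$ except on an event of probability $\varepsilon$, on which $X_i=x$ and $Y_i=y$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ shows that $u_i[\eta]-\lambda\,\mathrm{id}$ is monotone, first for compactly supported $\eta$ and then for all $\eta$. The integrand in (3.1) is therefore bounded below by $-C|X-Y|$. So (3.1) extends to $L^2$, with the value $+\infty$ allowed, by replacing $(X_i,Y_i)$ with $(0,0)$ where it is large.

For (3.2), consider a species of type (P). Apply the subgradient inequality of (F3), with potential $V_i[\rho]$, at the law of $Y_i+s(X_i-Y_i)$. Bound the internal energy there by displacement convexity, divide by $s$, and let $s\downarrow0$. The potential term converges by monotone convergence. For type (L) we have $u_i[\rho]\in L^2(\rho_i)$, and we use (F3) with $V=0$.

Finally, adding (3.2) to the same inequality with $\rho,\eta$ exchanged shows that (3.1) implies (1.2). ∎

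### 3.2 Second Moments and Steady States

Call $X\in L^2$ *tame* if $X_i$ has all moments for every species of type (P). Then $\|A(X)\|$ is bounded in terms of finitely many moments of $X$. Lemmas 3.3 and 3.4 hold for every $\lambda\in\mathbb R$.

**Lemma 3.3 (Large Second Moments).** *Let $X,X'$ be tame, $Y\in L^2$ and $0<s<1$. With $C$ depending on $s$ and on moments of $X,X'$, but not on $Y$,*
$$\mathbb E\langle A(Y),Y-X\rangle\ge(1-s)\,\mathbb E\langle A(Y),Y-X'\rangle-C(1+\|Y\|). \tag{3.3}$$
*If $\alpha<\kappa_\infty$, then for all $Y,\eta,x$,*
$$\mathbb E\langle u[Y](Y),Y\rangle\ge\alpha\|Y\|^2-C,\qquad\langle u_i[\eta](x),x\rangle\ge\alpha|x|^2-C\big(1+W_1(\eta,\delta_0)\big)|x|. \tag{3.4}$$

*Proof.* Write $X=(1-s)X'+sX''$. Then $X''$ is tame, and $\mathbb E\langle A(Y),Y-X''\rangle\ge\mathbb E\langle A(X''),Y-X''\rangle$ by (3.1). This gives (3.3).

The first bound in (3.4) holds for large $\|Y\|$ by definition, and for bounded $\|Y\|$ by (3.1) with $X=0$. The second is clear for $|x|\le1$. For $|x|>1$, apply the first bound to a vector whose $i$-th component equals $x$ with probability $1/|x|$, and which vanishes otherwise. Its law is at $W_1$-distance $1$ from $\delta_0$, so Assumption 1 gives the claim. ∎

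A potential $V$ for a species of type (P) determines the profile
$$\nu=e^{(\bar c-V)/\sigma}\quad(m=1),\qquad\nu^{m-1}=\tfrac{m-1}{\sigma m}(\bar c-V)_+\quad(m>1), \tag{3.5}$$
where $\bar c$ normalizes the mass. This is the minimizer of $\int Vd\nu+\sigma\int U_m(\nu)$, and it satisfies $\sigma\nabla\nu^m=-\nu\nabla V$.

If $\lambda\ge0$, the type (P) components of any steady state $\mu$ have the form (3.5) with $V=V_i[\mu]$. Indeed, $V$ is convex, so $\mu_i$ is a minimizer by (F2) and (F3). Such a component is log-concave or compactly supported. Hence $X\sim\mu$ is tame.

For type (L) we use the following classical facts [5, Chapters 1–5]. Let $b\in C^1$ have linear growth and satisfy $\langle b(x),x\rangle\ge\alpha|x|^2-C$ with $\alpha>0$. Then $\sigma\Delta\nu+\operatorname{div}(\nu b)=0$ has exactly one probability solution. It has a positive $C^1$ density, finite Fisher information, and Gaussian tails controlled by $\alpha,C,\sigma$ and the dimension. It is invariant for the diffusion with drift $-b$.

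**Lemma 3.4 (Existence of a Steady State).** *If $\kappa_\infty>0$, there is a steady state whose type (P) components have the form (3.5).*

*Proof.* For $s\in[0,1]$, let $u^s=su+(1-s)\,\mathrm{id}$. Suppose $\mu$ is a steady state for $u^s$. Apply (3.2) with $\rho=\mu$ and $\eta$ Gaussian. Its left side vanishes by (F2). By (3.4), and by (3.3) with $X'=0$ and a small parameter, its right side is at least $cM(\mu)-C$. Hence $W_1(\mu,\delta_0)\le r$ for some $r$ independent of $s$.

Let $s(\eta)\in[0,1]$ be a continuous function of $W_1(\eta,\delta_0)$ that equals $1$ on $[0,r]$ and $0$ on $[2r,\infty)$. For the force $u_i^{s(\eta)}[\eta]$, let $\mathcal R_i(\eta)$ be the profile (3.5) in type (P) and the invariant measure in type (L).

These forces satisfy uniform growth bounds and, by (3.4), uniform coercivity bounds. So $\mathcal R$ takes values in a set $\{M\le C\}$, which is convex and $W_1$-compact. The forces depend continuously on $\eta$, locally uniformly in $x$. Hence $\mathcal R$ is continuous, by the formula in type (P) and by uniqueness in type (L).

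Schauder's theorem gives a fixed point $\mu$. It is a steady state for $u^{s(\mu)}$, and the bound above forces $s(\mu)=1$. ∎

### 3.3 Dissipation by Diffusion

In this subsection $\kappa_\infty>\lambda\ge0$, $\mu$ is a steady state, and $\rho\in\mathcal A$. Constants do not depend on $\rho$.

Let $\mathrm{id}+\theta_i$ be the optimal map from $\mu_i$ to $\rho_i$. It is the gradient of a convex function. So on the open set $\Omega_i=\{\mu_i>0\}$, the field $\theta_i$ is locally bounded and locally $BV$, and $D^s\theta_i\succeq0$. With $X\sim\mu$ and $\theta=(\theta_i(X_i))_i$, define
$$G(\theta)=\mathbb E\langle A(X+\theta)-A(X),\theta\rangle\ge0,\qquad J_i=\int_{\Omega_i}\mu_i^{m_i}\big(\psi(|\nabla\theta_i|)\,dx+d|D^s\theta_i|\big).$$

When one species is considered, we drop its index and write $k=d_i$. If $w\in BV_{loc}(\Omega;\mathbb R^k)\cap L^2(\mu)$ and $\int\mu^m\,d(\operatorname{div}w)^-<\infty$, then
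$$-\int\langle\nabla\mu^m,w\rangle\,dx=\int_\Omega\mu^m\,d(\operatorname{div}w). \tag{3.6}$$
To see this, test with $(\mu^m-\varepsilon)_+$ if $m>1$, and with $\mu$ times expanding cutoffs if $m=1$. The limit exists because $\nabla\mu^m/\mu\in L^2(\mu)$.

**Lemma 3.5 (Splitting the Dissipation).** $\ \mathcal D(\rho)\ge\lambda W(\rho,\mu)^2+G(\theta)+c\sum_iJ_i$.

*Proof.* By (3.2),
$$\mathcal D(\rho)\ge\lambda W(\rho,\mu)^2+G(\theta)+\mathbb E\langle u[\mu](X),\theta\rangle+\mathcal U(\rho)-\mathcal U(\mu).$$
For each species, (F2) and (3.6) give $\int\langle u[\mu],\theta\rangle d\mu=\sigma\int\mu^m\,d(\operatorname{div}\theta)$. McCann's change of variables formula [19, Theorem 4.4] gives
$$\int U_m(\rho)-\int U_m(\mu)=\int\mu^m\,\Phi(I+\nabla\theta)\,dx,\qquad\Phi(H)=\frac{(\det H)^{1-m}-1}{m-1},$$
with $\Phi=-\log\det$ if $m=1$.

The function $B\mapsto\Phi(I+B)+\operatorname{tr}B$ is convex on symmetric matrices $B\succ-I$. At $B=0$ it vanishes with its gradient and has positive definite Hessian. It is therefore at least $c\,\psi(|B|)$. Finally, $\operatorname{tr}D^s\theta\ge|D^s\theta|$. ∎

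For type (P), let $V=V_i[\mu]$ and $R=(1+V-\min V)^{1/2}$. For type (L), let $R=1+|x|$. By (3.4), $R\ge c(1+|x|)$ in both cases.

**Lemma 3.6 (Hardy Inequality).** *There is a bounded open convex set $\Omega_0\Subset\Omega$ such that every nonnegative $f\in BV_{loc}(\Omega)\cap L^2(\mu)$ satisfies*
$$\int fR\,d\mu\le C\int_\Omega\mu^m\,d|Df|+C\int_{\Omega_0}f\,dx .$$

*Proof. Type (P).* Let $x_0$ minimize $V$. Put $e(x)=(x-x_0)/\sqrt{1+|x-x_0|^2}$ and $\omega=\langle\nabla V,e\rangle$. We may assume $\int\mu^md|Df|<\infty$. Since $|e|\le1$ and $0\le\operatorname{div}e\le k$, identity (3.6) with $w=fe$ gives
$$\int f\,(\omega-\sigma k\mu^{m-1})\,d\mu\le\sigma\int\mu^m\,d|Df| .$$
By convexity, $\langle\nabla V,x-x_0\rangle\ge R^2-1$, so $\omega\ge c(R-1/R)$. Take $\Omega_0=\{V<c'\}$, with $c'$ large if $m=1$ and $c'$ slightly below $\bar c$ if $m>1$. Then
$$\omega-\sigma k\mu^{m-1}\ge cR\qquad\text{outside }\Omega_0. \tag{3.7}$$
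On $\Omega_0$ all the weights are bounded, and the claim follows.

*Type (L).* Let $P_t$ be the semigroup of $dZ=-u_i[\mu](Z)\,dt+\sqrt{2\sigma}\,dB$. The force is monotone, which has two consequences.

First, Wang's Harnack inequality holds [23, Theorem 2.3.3]:
$$(P_t\phi)^2(x)\le P_t\phi^2(y)\,e^{|x-y|^2/2\sigma t}.$$
Second, adding a path $\beta$ to $B$ moves $Z_t$ by at most $\sqrt{2\sigma}\int_0^t|\dot\beta|$. So $Z_t$ is $\sqrt{2\sigma t}$-Lipschitz for the Cameron–Martin norm. Borell's isoperimetric inequality on Wiener space [8], the invariance of $\mu$ and Fatou's lemma then give
$$\sqrt{2\sigma t}\;\mu^+(\Sigma)\ge\int\mathcal I(P_t1_\Sigma)\,d\mu .$$
Here $\mu^+$ is the Minkowski boundary measure and $\mathcal I$ is the Gaussian isoperimetric profile. It satisfies $\mathcal I(s)\ge cs\sqrt{\log(1/s)}$ for $s\le2^{-1/4}$.

Let $q=\mu(\Sigma)\in(0,\frac12]$ and $\Lambda=\log(1/q)$. By the Gaussian tails, the centered ball $\mathbb B$ of radius $C_0\sqrt\Lambda$ satisfies $\mu(\mathbb B^c)\le q/8$, with $C_0$ independent of $q$. Fix $t$ by $2\sigma t=16C_0^2$, and let $F=P_t1_\Sigma$.

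Since $\int Fd\mu=q$, some $y\in\mathbb B$ has $F(y)\le\frac{16}{15}q$. The Harnack inequality gives $F^2\le\frac{16}{15}q^{3/4}\le q^{1/2}$ on $\mathbb B$. Also $\int_{\mathbb B}Fd\mu\ge7q/8$. Hence
$$\mu^+(\Sigma)\ge c\,q\sqrt\Lambda\ge c\int_\Sigma R\,d\mu,$$
where the last step uses the Gaussian tails and Jensen's inequality.

Choose a ball $\Omega_0$ with $\mu(\Omega_0)\ge3/4$. Sets with $\mu(\Sigma)>1/2$ then satisfy $\int_\Sigma R\,d\mu\le C\mu(\Sigma\cap\Omega_0)$. The coarea inequality $\int|\nabla f|d\mu\ge\int_0^\infty\mu^+(\{f>s\})\,ds$ [4] now proves the lemma for compactly supported Lipschitz $f$. The density of $\mu$ is continuous, so mollification and cutoffs extend it to $BV_{loc}$. ∎

For a fixed measure $\eta$, define
$$g_\eta(x,y)=\langle u[\eta](y)-u[\eta](x),y-x\rangle-\lambda|y-x|^2.$$
By Lemma 3.2, this is a sum of nonnegative terms $g_{\eta,i}(x_i,y_i)$.

**Lemma 3.7 (Single-Species Estimates).** *Let $h_i=\int\theta_i\,d\mu_i$ and $G_i=\int g_{\mu,i}(x,x+\theta_i)\,d\mu_i$. Then*
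$$\int\psi(|\theta_i-h_i|)\,d\mu_i\le CJ_i,\qquad\int|\theta_i|^2\,d\mu_i\le C\big(G_i+J_i+|h_i|^2\big). \tag{3.8}$$

*Proof.* Let $h_0$ be the Lebesgue average of $\theta$ on $\Omega_0$. For a.e. $x\in\Omega_0$, the potential estimate [16, Lemma 7.16], extended to $BV$, reads
$$|\theta(x)-h_0|\le C\int_{\Omega_0}|x-y|^{1-k}\,d|D\theta|(y).$$
Use $\psi(r+s)\le\psi(r)+s$ for the singular part and Jensen's inequality for the rest. Since $\mu\ge c$ on $\Omega_0$, we get $\int_{\Omega_0}\psi(|\theta-h_0|)\,dx\le CJ$.

Apply Lemma 3.6 to $f=\psi(|\theta-h_0|)$. By the chain rule and (2.1),
$$|Df|\le\big(\varepsilon f+C_\varepsilon\psi(|\nabla\theta|)\big)dx+|D^s\theta|.$$
As $\mu^{m-1}$ is bounded, the term $\varepsilon f$ can be absorbed, so $\int fR\,d\mu\le CJ$. Jensen's inequality gives $\psi(|h-h_0|)\le CJ$. This proves the first estimate, and also
$$\int\psi(|\theta|)R\,d\mu\le C(J+|h|^2). \tag{3.9}$$

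Let $K\ge1$ be a large constant. Where $|\theta|\le2KR$, we have $|\theta|^2\le CR\,\psi(|\theta|)$, and (3.9) applies. It remains to treat longer displacements. Put $y=x+\theta(x)$ and $\tilde u=u_i[\mu]-\lambda\,\mathrm{id}$. This field is monotone, and by (3.4), $\langle\tilde u(y),y\rangle\ge a|y|^2-C$ for some $a>0$.

*Case 1: $m>1$, or type (L).* Here $|x|+|\tilde u(x)|+|\tilde u(2x)|\le CR$ on $\Omega$. Monotonicity between $y$ and $2x$ gives
$$g_{\mu,i}(x,y)\ge\tfrac12\langle\tilde u(y),y\rangle+\tfrac12\langle\tilde u(2x),y-2x\rangle-\langle\tilde u(x),\theta\rangle\ge c|\theta|^2-CR^2 .$$
So $|\theta|^2\le Cg_{\mu,i}$ where $|\theta|\ge KR$, and the second estimate follows.

*Case 2: $m=1$ and type (P).* The force may now grow faster than $R$, so we integrate by parts. The function $\tilde V=V-\frac\lambda2|x|^2$ is convex, with $\tilde V(y)\ge\frac a4|y|^2-C$ and $|\tilde V(x)|\le CR^2$. Hence, where $|\theta|\ge KR$,
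$$g_{\mu,i}(x,y)+\langle\nabla V(x),\theta\rangle\ge\tilde V(y)-\tilde V(x)+\lambda\langle x,\theta\rangle\ge c|\theta|^2. \tag{3.10}$$

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,K^2]$ and to $1$ on $[4K^2,\infty)$. Put $z=|\theta|^2/R^2$ and $w=\chi(z)\theta$. As a function of $\theta$, the field $w$ is Lipschitz uniformly in $R$, and it vanishes for $|\theta|\le1$. Since $\nabla R^2=\nabla V$, the chain rule gives
$$\operatorname{div}w=-\frac{z\chi'(z)}{R^2}\langle\nabla V,\theta\rangle\,dx+r,\qquad|r|\le C1_{\{|\theta|\ge1\}}|\nabla\theta|\,dx+C|D^s\theta| .$$
Set $\zeta=\chi(z)+\sigma z\chi'(z)/R^2$, so that $1_{\{|\theta|\ge2KR\}}\le\zeta\le C1_{\{|\theta|\ge KR\}}$. By (3.6), (2.1) and (3.9),
$$\int\zeta\,\langle\nabla V,\theta\rangle\,d\mu=\sigma\int\mu\,dr\le C(J+|h|^2).$$
Multiplying (3.10) by $\zeta$ and integrating completes the proof. ∎

**Lemma 3.8 (Control of the Mean).** *Suppose $\kappa_0>\lambda$. Put $h=\mathbb E\theta$ and $\beta=\mathbb E|\theta-h|$. For every $W_*>0$ there is $C$ such that $|h|\le W_*$ implies $|h|^2\le C(G(\theta)+\beta^2)$.*

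*Proof.* For constant displacements, $G(h)\ge c|h|^2$ near $0$, because $\kappa_0>\lambda$. By (3.1), $G(sh)/s$ is nondecreasing in $s>0$. So $G(h)\ge c_1|h|^2$ for all $|h|\le W_*$.

Let $\eta=\tau_h\mu$. We have
$$G(\theta)=\mathbb E\,g_\eta(X,X+\theta)+\mathbb E\langle(u[\eta]-u[\mu])(X),\theta\rangle+\mathbb E\langle(u[\rho]-u[\eta])(X+\theta),\theta\rangle .$$
The same identity holds for $G(h)$, without the last term. Since $W_1(\eta,\mu)\le n|h|$ and $W_1(\rho,\eta)\le n\beta$,
$$G(\theta)-G(h)\ge\mathbb E\big[g_\eta(X,X+\theta)-g_\eta(X,X+h)\big]-C\beta(|h|+\beta).$$

On $\{|X|>r\}$, the bracket is at least $-C(1+|X|)^p|h|^2$. Since $\mu$ has all moments, we can fix $r$ so that this region costs at most $c_1|h|^2/2$.

On $\{|X|\le r\}$, the bracket is at least $-C|h||\theta-h|$. If $|\theta-h|\le|h|$, this follows from the local Lipschitz bound on $u[\eta]$. Otherwise it follows from $g_\eta\ge0$ and $g_\eta(X,X+h)\le C|h|^2$.

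Thus $G(\theta)\ge\frac{c_1}2|h|^2-C\beta(|h|+\beta)$, and Young's inequality gives the claim. ∎

### 3.4 Proof of Main Theorem

**Proof of (a).** This is Lemma 3.4.

**Proof of (b).** By (F1), $\frac d{dt}W^2=-2\mathcal D\le-2\kappa_*W^2$ along every solution. This gives (1.3) for $\kappa\le\kappa_*$.

For the converse we use Minty's argument. Suppose (1.3) holds for all solutions. Fix $\eta\in\mathcal A$ with $\ell=W(\eta,\mu)>0$, and let $(\eta^s)_{s\in[0,1]}$ be the geodesic from $\mu$ to $\eta$. For an optimal pair $Z\sim\eta$, $Y\sim\rho$, put $\Psi(\rho)=\mathbb E\langle v[\eta](Z),Y-Z\rangle$. By stability of optimal maps, $\Psi$ is $W$-continuous. Moreover, $\Psi(\eta^s)=(1-s)\mathcal D(\eta)$. By (F1) and (1.2), every solution satisfies
$$W(\rho(t),\eta)^2\le W(\rho(0),\eta)^2+2\int_0^t\Psi(\rho(t'))\,dt' .$$

Fix $s\in(0,1)$ and approximate $\eta^s$ by elements of $\mathcal A$. The corresponding solutions exist by Proposition A.1, and they converge uniformly because the flow is nonexpansive. The limit curve starts at $\eta^s$ and satisfies both (1.3) and the last inequality. Therefore
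$$\ell\le W(\rho(t),\eta)+W(\rho(t),\mu)\le(1-s)\ell+t\,\mathcal D(\eta)/\ell+e^{-\kappa t}s\ell+o(t).$$
Letting $t\to0$ and then $s\to1$ gives $\mathcal D(\eta)\ge\kappa\ell^2$.

**Proof of (c).** The bound $\kappa_*\ge\lambda$ follows from (1.2) and (F2). For $\rho=\tau_h\mu$, (F2) shows that $\mathcal D(\rho)$ is the integral in the definition of $\kappa_0$. Hence $\kappa_*\le\kappa_0$.

To prove $\kappa_*\le\kappa_\infty$, assume $\kappa_\infty<\infty$. By truncation there are bounded vectors $Z^j$ with
$$M_j=\|Z^j\|^2\to\infty,\qquad\mathbb E\langle A(Z^j),Z^j\rangle/M_j\to\kappa_\infty-\lambda .$$
Let $N$ be an independent standard Gaussian. Fix $s\in(0,1)$, and let $\rho^j\in\mathcal A$ be the law of $Y^j=(1-s)Z^j+sN$. By (3.1),
$$\mathbb E\langle A(Y^j),Y^j-N\rangle\le(1-s)\,\mathbb E\langle A(Z^j),Z^j-N\rangle .$$
Let $X^j\sim\mu$ be optimally paired with $Y^j$. Use (3.3), with an arbitrarily small parameter, to replace $N$ by $X^j$ on the left and by $0$ on the right. This gives
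$$\limsup_j\ \mathbb E\langle A(Y^j),Y^j-X^j\rangle/M_j\le(1-s)(\kappa_\infty-\lambda).$$
The measures $\rho^j$ are convolutions with a fixed Gaussian, so their densities and Fisher informations are uniformly bounded. Diffusion therefore contributes $O(\sqrt{M_j})$ to $\mathcal D(\rho^j)$. Since $W(\rho^j,\mu)^2/M_j\to(1-s)^2$, we obtain $\kappa_*\le\lambda+(\kappa_\infty-\lambda)/(1-s)$. Let $s\to0$.

Now suppose $\min(\kappa_0,\kappa_\infty)>\lambda$. Write $W=W(\rho,\mu)$ and $Q=G(\theta)+\sum_iJ_i$. By Lemma 3.5, it suffices to prove $W^2\le CQ$ on $\mathcal A$.

By (3.3) and (3.4), $G(\theta)\ge cW^2-C$. This settles the case $W\ge W_*$, for a suitable $W_*$.

If $W\le W_*$, then $|h|\le W_*$ and $\beta\le W_*$. Jensen's inequality and the first estimate in (3.8) give $\beta^2\le CQ$. Lemma 3.8 then gives $|h|^2\le CQ$. By Assumption 1,
$$\sum_iG_i\le G(\theta)+L\,W_1(\rho,\mu)\,\mathbb E|\theta|\le G(\theta)+C(|h|+\beta)^2\le CQ .$$
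The second estimate in (3.8) yields $W^2\le CQ$. Thus $\kappa_*>\lambda$.

Every steady state is a constant solution, so uniqueness follows from (b).

**Proof of (d).** Let player $i$ deviate to $\eta_i$, with optimal displacement $\theta_i$ from $\mu_i$. By Definition 2.3 and (3.1), $E_i$ increases by at least $\int\langle u_i[\mu],\theta_i\rangle d\mu_i$. By (F3), the internal energy increases by at least $\sigma_i\int\langle\nabla\mu_i^{m_i},\theta_i\rangle dx$. These two quantities sum to zero by (F2), so $\mu$ is a Nash equilibrium.

Conversely, let $\eta$ be a Nash equilibrium. Varying $\eta_i$ along $\mathrm{id}+sw$, with $w\in C_c^\infty$, gives $\sigma_i\nabla\eta_i^{m_i}=-\eta_iu_i[\eta]$. So $\eta$ is a steady state, and $\eta=\mu$. ∎

## 4 Coupled Gradient Flow Setting

Consider a game with costs $f_i\in C^2(\mathbb R^d)$ and energies $F_i[\rho]=\int f_i\,d\rho+\sigma_i\int U_{m_i}(\rho_i)$. With $\mathsf u_i=\nabla_{x_i}f_i$, the force is $u_i[\rho](x_i)=\int\mathsf u_i(x)\,d\rho_{-i}$. We assume
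$$|\nabla_{x_i}\mathsf u_i(x)|\le L(1+|x_i|)^p,\qquad|\nabla_{x_j}\mathsf u_i(x)|\le L\quad(j\ne i), \tag{4.1}$$
which implies Assumption 1.

Let $S=\frac12(\nabla\mathsf u+\nabla\mathsf u^\top)$. If $S\succeq\lambda I$, then (3.1) holds by integration against a product coupling, as in [13, Proposition 1.5].

**Corollary 4.1 (Finite-Dimensional Criterion).** *Let $S\succeq\lambda I$ with $\lambda\ge0$. There is a steady state $\mu$ satisfying (1.3) with some $\kappa>\lambda$ if and only if (1.5) holds and $\int S\,d\mu\succ\lambda I$. The second condition follows from (1.5) if all $m_i=1$, or if $\mathsf u-\lambda\,\mathrm{id}$ is strictly monotone.*

*Proof.* We have $\int\langle u[\rho],x\rangle d\rho=\int\langle\mathsf u,x\rangle d\rho$, and Dirac masses are allowed. So $\kappa_\infty$ is the left side of (1.5). Under (1.5), a steady state exists and has all moments. By dominated convergence, $\kappa_0$ is the least eigenvalue of $\int S\,d\mu$. The equivalence now follows from Theorem 3.1.

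If $\kappa_0=\lambda$, there is a unit vector $e$ with $\langle S(x)e,e\rangle=\lambda$ on the open set $\prod_i\Omega_i$. This contradicts strict monotonicity. If all $m_i=1$, that set is $\mathbb R^d$. Then $\langle\mathsf u(te),e\rangle=\lambda t+\text{const}$, which contradicts (1.5). ∎

The same proof applies to fields $\mathsf u$ that do not come from a game, provided (4.1) and Assumption 2 hold. We now allow $\lambda$ to be negative.

**Theorem 4.2 (Non-Monotone Games).** *Let $\mathsf u$ satisfy the criterion of Corollary 4.1 with $\lambda=0$. There are $\varepsilon,\kappa>0$ with the following property. Every game whose field $\mathsf u'$ satisfies*
$$|\mathsf u'(0)-\mathsf u(0)|+\sup_x|\nabla\mathsf u'(x)-\nabla\mathsf u(x)|\le\varepsilon$$
*has a unique steady state. This steady state is its unique Nash equilibrium, and all solutions satisfy (1.3).*

*Proof.* Take games $\mathsf u^j$ at distances $\varepsilon_j\to0$ from $\mathsf u$. It suffices to find steady states $\mu^j$ of the form (3.5) with $\liminf_j\kappa_*^j>0$. Indeed, (1.3) and uniqueness then follow from (F1). The profiles (3.5) are best responses, so $\mu^j$ is a Nash equilibrium, and every Nash equilibrium is a steady state as in the proof of (d).

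The game $\mathsf u^j$ is $\lambda_j$-monotone with $\lambda_j=-\varepsilon_j$. It satisfies (4.1) and $\langle\mathsf u^j(x),x\rangle\ge a|x|^2-C$ uniformly in large $j$. Lemma 3.4 gives steady states $\mu^j$ of the form (3.5), with bounded second moments. By (3.4), their potentials grow at least quadratically, uniformly in $j$.

Every $W_1$-limit point of $(\mu^j)$ is a steady state for $\mathsf u$, and so equals $\mu$. Thus $V_i^j\to V_i$ in $C^1_{loc}$, and $\mu_i^j\to\mu_i$ locally uniformly. The $\mu_i^j$ have uniformly Gaussian tails or uniformly bounded supports.

Given this coercivity, the proof that $\kappa_*>\lambda$ used the sign of $\lambda$ only to obtain (3.5) and (3.7). Keep the point $x_0$ and the set $\Omega_0$ of the unperturbed game. For large $j$ we still have $\mu_i^j\ge c$ on $\Omega_0$. Inequality (3.7) persists on bounded sets by the convergence just shown. For large $|x|$ it follows from
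$$\langle\nabla V_i^j(x),x-x_0\rangle\ge V_i^j(x)-V_i^j(x_0)-\tfrac{\varepsilon_j}2|x-x_0|^2\ge\tfrac12R^j(x)^2 .$$

Finally, $\int S^j(x+h)\,d\mu^j\to\int S\,d\mu\succ0$ as $j\to\infty$ and $h\to0$. So the bound $G(h)\ge c|h|^2$ in Lemma 3.8 is uniform in $j$. All constants in Lemmas 3.3 and 3.5–3.8 are therefore uniform. We conclude that $\kappa_*^j\ge c-\varepsilon_j$. ∎

## 5 Applications

### 5.1 Degenerately Monotone Game with Diffusion

The game simulated in [13, Section 5.3] has
$$\mathsf u(x)=\big(2a|x_1|^2x_1+\tfrac b2x_2,\ \ 2a|x_2|^2x_2-\tfrac b2x_1\big),\qquad a>0.$$
Its best monotonicity constant is $\lambda=0$. It is strictly monotone and has $\kappa_\infty=\infty$. By Corollary 4.1, it converges exponentially for all $\sigma_i>0$ and $m_i\ge1$.

The steady state is centered and independent of $b$, and the bilinear terms cancel in $\mathcal D$. Hence the optimal rate $\kappa_*$ does not depend on $b$, in agreement with the simulations. For linear diffusion, this cancellation also reduces the example to [6]. By Theorem 4.2, convergence persists when the quartic wells are replaced by shallow double wells.

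### 5.2 Cooperative and Zero-Sum Games

Let all $m_i=1$, and assume (4.1).

If the players share a convex cost $f$, the flow is Lacker's independent projection. His dissipativity hypothesis in [17, Section 2.2] is exactly (1.5) with $\lambda=0$. Under that hypothesis, Corollary 4.1 upgrades subsequential convergence to uniqueness of the optimizer and exponential convergence.

If $f_1=-f_2=f$ is convex-concave, then $\langle\mathsf u(x),x\rangle\ge f(x_1,0)-f(0,x_2)$. Quadratic growth of the right side therefore suffices for (1.3). This removes strong convexity from the mean-field Wasserstein convergence result of [10].

### 5.3 Neither Condition Implies the Other

For one species with potential $\sqrt{1+|x|^2}$, we have $\kappa_0>0=\kappa_\infty$.

For the opposite situation, take two scalar species with the common cost
$$f(x)=(x_1-x_2)^2+(|x_1|-r)_+^3+(|x_2|-r)_+^3 .$$
Here $\lambda=0$ and $\kappa_\infty=\infty$. If $m_1,m_2>1$ and $r$ is large, two Barenblatt profiles with a common center near $0$ form a steady state. There is then a continuum of Nash equilibria, and $\kappa_0=0$. With linear diffusion, the same game converges exponentially to a unique equilibrium for every $r$.

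## Appendix A Existence of Solutions

**Proposition A.1.** *Under the hypotheses of Theorem 3.1, a solution starts from every $\rho(0)\in\mathcal A$.*

*Proof.* Fix a horizon $T$ and a step $\tau$. On $[j\tau,(j+1)\tau]$, let each species evolve with its force frozen at $u_i[\rho^\tau(j\tau)]$. Denote the velocities by $v_i^\tau$, and put $\ell(t)=\sum_i\int_0^t\|v_i^\tau\|$, with norms in $L^2(\rho_i^\tau)$.

For type (P), each step is the gradient flow of a convex energy, along which $\|v_i^\tau\|$ does not increase [2, Section 11.2]. At time $j\tau$, this norm jumps by at most $L(\ell(j\tau)-\ell((j-1)\tau))$. Hence $\|v_i^\tau(t)\|\le C+L\ell(t)$.

For type (L), each step is the law of a diffusion whose drift has $L^2$ norm at most $C(1+\ell)$. The entropy estimate [5, Section 7.4] bounds the time integral of the Fisher information by a constant times the entropy drop plus the time integral of the squared norm of the drift. Altogether,
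$$\int_0^t\|v^\tau\|^2\le C(1+\ell(t))+C\int_0^t(1+\ell)^2 .$$
Since $\ell(t)^2\le nT\int_0^t\|v^\tau\|^2$, Grönwall's lemma bounds both sides uniformly in $\tau$. So the curves $\rho^\tau$ are uniformly $\frac12$-Hölder continuous.

The proof of (3.2) applies to frozen forces. Together with (F1) and Assumption 1, it gives
$$\tfrac d{dt}W(\rho^\tau,\rho^{\tau'})\le C\,W(\rho^\tau,\rho^{\tau'})+C\big(\sqrt\tau+\sqrt{\tau'}\big).$$
Thus $\rho^\tau$ converges uniformly to a curve $\rho$.

For type (P), the slopes of the energy with the fixed potential $V_i[\delta_0]$ are bounded along the approximations. By convexity, the limit has bounded slope and the energies converge. Both parts of the energy are lower semicontinuous, so each converges. For $m_i>1$, this gives $\rho_i^\tau(t)\to\rho_i(t)$ strongly in $L^{m_i}$, with a bound uniform in $t$. The weak formulation therefore passes to the limit for all species.

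Finally, the slope bound in type (P) and the entropy estimate in type (L) show that $\rho(t)\in\mathcal A$ for a.e. $t$, with square integrable velocity. ∎
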